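\documentclass[twoside,a4paper,reqno,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Outdiag}{\operatorname{Outdiag}}
\newcommand{\Inndiag}{\operatorname{Inndiag}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PGL}{\operatorname{PGL}}
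\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}
\newcommand{\oh}[2]{\mathbf{O}_{#1}(#2)}
\newcommand{\Oh}[2]{\mathbf{O}^{#1}(#2)}
\newcommand{\fstar}[1]{\mathbf{F}^*(#1)}
\newcommand{\layer}[1]{\mathbf{E}(#1)}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}

\begin{document}

\subjclass[2020]{20C15, 20D20}
\keywords{Character table, Sylow subgroup, abelian maximal subgroup, character degrees}

\title[Sylow subgroups with an abelian maximal subgroup]{Character tables and Sylow subgroups with an abelian maximal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the character table of a finite group determines whether a Sylow $p$-subgroup $P$ has an abelian subgroup of index $p$, and whether all irreducible characters of $P$ have degree at most $p$. When either holds, the table also determines $|P'|$ and $|\zent P|$. This settles Brauer's Problem 12 for these two properties, for all finite groups and all primes. Along the way we compute the character degrees of $P$ from the table whenever the group has cyclic Sylow $p$-subgroups modulo a normal $p$-subgroup.
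\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with character table $X(G)$, and let $P$ be a Sylow $p$-subgroup of $G$. Brauer's Problem 12 \cite{Bra63} asks which properties of $P$ are determined by $X(G)$, and in particular whether being abelian is one of them. That it is was shown by Camina and Herzog \cite{CH80} for $p=2$ and by Kimmerle and Sandling \cite{KS95} in general. If $b(P)$ denotes the largest degree of an irreducible character of $P$, their result says that $X(G)$ detects whether $b(P)=1$. The next case is $b(P)=p$, and it includes every nonabelian $p$-group with an abelian maximal subgroup. Our main result settles this case, which to our knowledge was open.

\begin{theoA}\label{thm:A}
Let $G$ be a finite group, let $p$ be a prime and let $P\in\Syl_p(G)$. Then $X(G)$ determines
\begin{enumerate}
\item whether every irreducible character of $P$ has degree at most $p$;
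\item whether $P$ has an abelian subgroup of index at most $p$.
\end{enumerate}
If $P$ has either property, then $X(G)$ also determines $|P'|$ and $|\zent P|$, and hence the character degrees of $P$ with their multiplicities.
\end{theoA}

The closest earlier results are due to Navarro and Sambale, who proved that $X(G)$ determines whether $|P:\zent P|=p^2$ \cite[Thm.~B]{NS23}, and to Moret\'o and Sambale, who proved that it determines whether $P$ is minimal nonabelian \cite[Cor.~D]{MS23}. Both concern groups with an abelian maximal subgroup and $|P'|=p$. Theorem \ref{thm:A} contains the first of these results, and it places no bound on $|P'|$, on $|P:\zent P|$, on the nilpotency class or on the number of generators of $P$. Navarro and Sambale also raise in \cite{NS23} the question of whether $X(G)$ determines $|P'|$ or $|\zent P|$. Theorem \ref{thm:A} answers it when $b(P)\le p$; we do not answer it in general.

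The Eaton--Moret\'o conjecture \cite{EM14} predicts that the \emph{smallest} nontrivial character degree of $P$ is given by the heights in the principal block (see \cite{AGNS26} for recent progress). The analogous statement for the largest degree is false, as we recall in Remark \ref{rem:heights}, and our proof does not use blocks. As in \cite{NS23}, we work with the generalized Fitting subgroup and rely on the classification of finite simple groups.

One obstacle is that a character table does not in general tell whether a given normal $p$-subgroup is abelian (see \cite[Sec.~4]{NS23}). Our second result removes this obstacle in the situation that the reduction produces. It is independent of the classification and needs no hypothesis on $b(P)$.

\begin{theoA}\label{thm:B}
Let $M$ be a normal $p$-subgroup of a finite group $G$ such that $G/M$ has cyclic Sylow $p$-subgroups, and let $P\in\Syl_p(G)$. Then $X(G)$ determines the character degrees of $M$ and those of $P$, with their multiplicities.
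\end{theoA}

For abelian $M$, groups of this shape occur in \cite[Sec.~2]{MS23} and in the work of Ketchum, Mart\'inez, Rizo and Schaeffer Fry \cite[Thm.~B]{KMRS26}. The latter counts Galois-fixed characters by extending characters of $M$ to their inertia groups and applying Gallagher's theorem. We use the same parametrization, now for arbitrary $M$, and extract from it the permutation characters of $G$ on $\Irr(M)$.

Section \ref{sec:aux} collects lemmas on $p$-groups and on character tables, and Section \ref{sec:B} contains the proof of Theorem \ref{thm:B}. In Section \ref{sec:reduction} we reduce Theorem \ref{thm:A} to statements about simple and quasisimple groups. These are proved in Section \ref{sec:simples}, which ends with some examples.

\section{Auxiliary results}\label{sec:aux}

Throughout, groups are finite, $p$ is a prime, and $n_p$ is the $p$-part of an integer $n$. Our notation for characters is that of \cite{Isa76}. We write $\fstar G$ for the generalized Fitting subgroup of $G$ and $\layer G$ for the product of its components.

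\subsection{Groups with character degrees $1$ and $p$}

\begin{lem}\label{lem:pgroups}
Let $P$ be a nonabelian $p$-group and $Z=\zent P$. Then $b(P)=p$ if and only if $P$ has an abelian subgroup of index $p$ or $|P:Z|=p^3$. In this case the following hold.
\begin{enumerate}
\item $\cent Px$ is abelian for every $x\in P-Z$. In particular, the centralizer of a nonabelian subgroup of $P$ is $Z$.
\item If $D\le P$ and $\cent PD=D$, then $|P:D|=p$ or $|D:Z|=p$.
\item $P$ has an abelian subgroup of index $p$ if and only if it has a conjugacy class of size $p$.
\item If $A$ is an abelian subgroup of index $p$, then $|P|=p|P'||Z|$, and $|\cent Px|=p|Z|$ for all $x\in P-A$.
\item At most one class size of $P$ is larger than $p$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is a theorem of Isaacs and Passman \cite[Thm.~12.11]{Isa76}. Let $x\in P-Z$. Suppose that $A$ is abelian of index $p$. If $x\in A$, then $\cent Px=A$. If $x\notin A$, then $\cent Ax=Z$, so $\cent Px=\langle x\rangle Z$ has order $p|Z|$. Together with \cite[Lem.~12.12]{Isa76}, this gives (iv). Suppose instead that $|P:Z|=p^3$. Then $Z<\langle x\rangle Z\le \cent Px<P$, so $\cent Px$ has a central subgroup of index at most $p$.

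In both cases $\cent Px$ is abelian, and it has index $p$ or order $p|Z|$. This proves (i), (iii) and (v). In (ii) we have $Z<D$, and (i) gives $D=\cent Px$ for any $x\in D-Z$.
\end{proof}

The condition $b(P)\le p$ passes to subgroups and quotients, and we will use this without comment.

\begin{lem}\label{lem:central element}
Let $P\in\Syl_p(G)$ with $b(P)\le p$.
\begin{enumerate}
\item If $x\in G$ is a $p$-element and $\cent Gx$ has nonabelian Sylow $p$-subgroups, then $x$ centralizes a Sylow $p$-subgroup of $G$.
\item As $x$ runs over the $p$-elements of $G$, the number $|x^G|_p$ takes at most one value larger than $p$.
\end{enumerate}
\end{lem}

\begin{proof}
After conjugating $x$, we have $x\in P$ and $\cent Px\in\Syl_p(\cent Gx)$. Now apply parts (i) and (v) of Lemma \ref{lem:pgroups}.
\end{proof}

The next lemma is a standard fact about transvections.

\begin{lem}\label{lem:transvections}
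Let $V$ be a finite $\mathbb F_p$-vector space and let $H\le\GL(V)$ with $\oh pH=1$. If $U\in\Syl_p(H)$ centralizes a hyperplane $W$ of $V$, then $|U|\le p$.
\end{lem}

\begin{proof}
Suppose that $|U|\ge p^2$. If $W$ were $H$-invariant, then the elements of $H$ acting trivially on $W$ and on $V/W$ would form a normal $p$-subgroup containing $U$. Hence $W^h\ne W$ for some $h\in H$.

Fix $v\in V-W$. The map $u\mapsto[v,u]$ is an injective homomorphism $U\to W$, so its image meets $W^h$ nontrivially. Thus there is $1\ne u\in U$ with $[V,u]\le W\cap W^h$. Both $u$ and $U^h$ act trivially on the factors of the series $0\le W\cap W^h<W^h<V$. So they generate a $p$-group, and therefore $u\in U^h$. But then $u$ centralizes $W+W^h=V$, a contradiction.
\end{proof}

\subsection{Information contained in the character table}

Recall that $X(G)$ determines the class sizes of $G$, the normal subgroups $N$ of $G$ as sets of columns, and the tables $X(G/N)$ together with the natural map on columns. In particular, it locates $\oh pN$, $\oh{p'}N$, $\Oh pN$ and $\Oh{p'}N$.

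\begin{lem}\label{lem:table}
The table $X(G)$ determines
\begin{enumerate}
\item the primes dividing the order of the elements of a given class;
\item the isomorphism type of a given chief factor of $G$;
\item whether a given $p'$-element $g$ centralizes a given normal $p$-subgroup $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is Higman's theorem \cite[Thm.~8.21]{Isa76}. Part (ii) is \cite[Thm.~5]{KS95}; see also \cite[Thm.~4.1]{NS23}. For (iii), coprime action gives $|\cent Gg|=|\cent Mg||\cent{G/M}{gM}|$.
\end{proof}

The following is a variant of \cite[Thm.~4.1(viii)]{NS23}.

\begin{lem}\label{lem:layer}
Assume that $\oh{p'}G=1$. Then $X(G)$ locates $\fstar G$ and $\layer G$. If $N\trianglelefteq G$ is a product of components, then $X(G)$ locates $\zent N$ and $\cent GN$, and it determines whether $N$ has abelian Sylow $p$-subgroups. If $N$ does, then $\zent N=1$.
\end{lem}

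\begin{proof}
Let $M=\oh pG$, so that $\fstar G=M\layer G$. The group $\fstar G/M$ is a product of nonabelian minimal normal subgroups of $G/M$. Let $Y/M$ be any nonabelian minimal normal subgroup of $G/M$. If $Y\le\fstar G$, then the $p'$-elements of $Y$ lie in $\layer G$ and centralize $M$. Conversely, if the $p'$-elements of $Y$ centralize $M$, then $Y=M\cent YM$ and $\cent YM$ is a central extension of $Y/M$. Then $\cent YM'$ is a product of components and $Y\le\fstar G$. By Lemma \ref{lem:table}, we can therefore locate $\fstar G$ and $\layer G=\Oh p{\fstar G}$.

We have $\zent N=N\cap M$. If $Y\trianglelefteq G$ and $Y\cap N\le\zent N$, then $[Y,N,N]=1$, and $[Y,N]=1$ since $N$ is perfect. So $\cent GN$ is the largest normal subgroup meeting $N$ inside $M$. Finally, if $Q\in\Syl_p(N)$, then $\zent N\le Q'$ by \cite[Satz~IV.2.2]{Hup67}. Hence $Q$ is abelian if and only if $\zent N=1$ and the composition factors of $N$ have abelian Sylow $p$-subgroups. This can be decided by Lemma \ref{lem:table}(ii).
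\end{proof}

\begin{thm}[Gross, Walter]\label{thm:Gross}
Let $S$ be a nonabelian simple group of order divisible by $p$, and let $Q\in\Syl_p(S)$. Assume that $p$ is odd or that $Q$ is abelian. Then every $p$-element of $\Aut(S)$ that centralizes $Q$ is inner.
\end{thm}

\begin{proof}
For odd $p$ this is proved in \cite{Gro82}. Let $p=2$. By \cite{Wal69} and the classification, $S$ is one of $J_1$, ${}^2G_2(q)$, $\PSL_2(2^f)$, or $\PSL_2(q)$ with $q\equiv\pm3\pmod 8$. In the first two cases $|\Out(S)|$ is odd. In the third, a Sylow $2$-subgroup of $\Aut(S)$ is the extension of $Q=\mathbb F_{2^f}$ by a group of field automorphisms acting faithfully. In the fourth it is dihedral of order $8$, and $|Q|=4$. So $Q$ is always self-centralizing in a Sylow $2$-subgroup of $\Aut(S)$.
\end{proof}

\begin{lem}\label{lem:abelian layer}
Assume that $\oh{p'}G=1$ and let $P\in\Syl_p(G)$. Let $N\trianglelefteq G$ be a product of components such that $Q=P\cap N$ is abelian. Then $\cent PQ=Q\times\cent PN$. In particular, $Q\le\zent P$ if and only if $p$ does not divide $|G:N\cent GN|$.
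\end{lem}

\begin{proof}
By Lemma \ref{lem:layer}, $N$ is a direct product of simple groups, each of order divisible by $p$. An element of $\cent PQ$ normalizes each of them, and induces an inner automorphism on each by Theorem \ref{thm:Gross}. So $\cent PQ\le P\cap(N\times\cent GN)=Q\times\cent PN$. The reverse inclusion is clear.
\end{proof}

\begin{pro}\label{pro:central}
Assume that $\oh{p'}G=1$, and let $C\trianglelefteq G$ and $P\in\Syl_p(G)$. Then $X(G)$ determines whether $P\cap C\le\zent P$.
\end{pro}

\begin{proof}
Let $M=\oh pC$ and $N=\layer C=\Oh p{C\cap\layer G}$, so that $\fstar C=MN$. We claim that $P\cap C\le\zent P$ if and only if both $M$ and $P\cap N$ lie in $\zent P$. Indeed, suppose that they do. By Lemma \ref{lem:abelian layer}, $P\cap C=(P\cap N)\times\cent{P\cap C}N$. The second factor centralizes $\fstar C$, so it lies in $M$, and the claim follows.

By Lemmas \ref{lem:layer} and \ref{lem:abelian layer}, the table determines whether $P\cap N\le\zent P$. Now let $Y=\Oh{p'}G$. If $M\le\zent P$, then $Y$ centralizes $M$. So all $p'$-elements of $Y$ centralize $M$, and all $G$-classes in $M$ have $p'$-size. Conversely, assume these two conditions. By the first, $Y$ induces a $p$-group on $M$. By the second, the $Y$-orbits on $M$ have $p'$-size. Hence $Y$ centralizes $M$. Both conditions are visible in $X(G)$ by Lemma \ref{lem:table}.
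\end{proof}

\section{Theorem \ref{thm:B}}\label{sec:B}

We first explain how a permutation character can be read from a single row of the table.

\begin{lem}\label{lem:perm}
Let $M\trianglelefteq G$, let $\mathcal O$ be a $G$-orbit on $\Irr(M)$, and suppose that $\chi\in\Irr(G)$ satisfies $\chi_M=\sum_{\theta\in\mathcal O}\theta$. Then the permutation character of $G$ on $\mathcal O$ is
\[
\pi_{\mathcal O}=\sum_{\psi\in\Irr(G/M)}[\chi\ol\chi,\psi]\,\psi .
\]
\end{lem}

\begin{proof}
Let $V$ afford $\chi$. Then $\End_{\mathbb C}(V)$ affords $\chi\ol\chi$, and its submodule $\End_{\mathbb CM}(V)$ of $M$-fixed points affords the right-hand side. Write $V=\bigoplus_{\theta\in\mathcal O}V_\theta$, where $V_\theta$ affords $\theta$. By Schur's lemma, the projections onto the $V_\theta$ form a basis of $\End_{\mathbb CM}(V)$, and $G$ permutes this basis as it permutes $\mathcal O$.
\end{proof}

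Here is Theorem \ref{thm:B} with the degrees made explicit.

\begin{thm}\label{thm:degrees}
Let $M\trianglelefteq G$ be a $p$-group, let $P\in\Syl_p(G)$, and assume that $P/M$ is cyclic of order $p^n$. For $0\le j\le n$, let $y_j\in G/M$ have order $p^j$. Let $\mathcal O$ be a $G$-orbit on $\Irr(M)$, and let $\chi\in\Irr(G)$ have least degree among the characters lying over $\mathcal O$. Put
\[
f_j=\sum_{\psi\in\Irr(G/M)}[\chi\ol\chi,\psi]\,\psi(y_j)\quad(0\le j\le n),\qquad f_{n+1}=0,\qquad d=\chi(1)/f_0 .
\]
\begin{enumerate}
\item The orbit $\mathcal O$ consists of $f_0$ characters of degree $d$.
\item For $0\le j\le n$, exactly $p^{2j-n}(f_j-f_{j+1})$ irreducible characters of $P$ of degree $p^{n-j}d$ lie over $\mathcal O$, and no others do.
\item As $\mathcal O$ varies, these numbers can be computed from $X(G)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\theta\in\mathcal O$. Each Sylow subgroup of $G_\theta/M$ is cyclic or has order prime to $|M|$. By \cite[Cors.~8.16, 11.22, 11.31]{Isa76}, $\theta$ extends to some $\hat\theta\in\Irr(G_\theta)$. By Gallagher's theorem and the Clifford correspondence, the irreducible characters of $G$ over $\theta$ are the $(\beta\hat\theta)^G$ with $\beta\in\Irr(G_\theta/M)$. Those of least degree have $\beta(1)=1$, so $\chi_M$ is the sum of the characters in $\mathcal O$. By Lemma \ref{lem:perm}, $f_j=\pi_{\mathcal O}(y_j)$, and (i) follows.

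Let $P_j/M$ be the subgroup of order $p^j$ in $P/M$. It is conjugate to $\langle y_j\rangle$, so it fixes exactly $f_j$ members of $\mathcal O$. Thus $f_j-f_{j+1}$ members have stabilizer $P_j$ in $P$, and they fall into $P$-orbits of size $p^{n-j}$. Since $P_j/M$ is cyclic, exactly $p^j$ irreducible characters of $P$ lie over each of these orbits, all of degree $p^{n-j}d$. This is (ii).

Two irreducible characters of $G$ lie over the same orbit if and only if their restrictions to $M$ are proportional. So we can select one $\chi$ for each $\mathcal O$ from $X(G)$, and it remains to find the columns of the $y_j$. The $p$-elements of $\ol G=G/M$ are known by Lemma \ref{lem:table}(i). If $y\in\ol G$ has order $p^j>1$, then the entries in its column generate a field of degree
\[
p^{j-1}(p-1)\big/|\norm{\ol G}{\langle y\rangle}:\cent{\ol G}y|
\]
over $\mathbb Q$ (see \cite[Thm.~3.11]{Nav18}). As $\cent{\ol G}y$ contains a Sylow $p$-subgroup of $\ol G$, the $p$-part of this degree is $p^{j-1}$. This determines $j$.
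\end{proof}

\section{Reduction of Theorem \ref{thm:A}}\label{sec:reduction}

We now deduce Theorem \ref{thm:A} from Theorem \ref{thm:quasisimple} and Proposition \ref{pro:simple} below. Their proofs do not depend on this section.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Property (ii) implies property (i) by Lemma \ref{lem:pgroups}. So whenever the table shows that $b(P)>p$, there is nothing more to decide. Since $X(G)$ determines $X(G/\oh{p'}G)$, we may assume that $\oh{p'}G=1$. Write
\[
M=\oh pG,\qquad E=\layer G,\qquad L=\fstar G=ME,\qquad Z=\zent P .
\]
By Lemma \ref{lem:layer}, the table locates $M$, $E$ and $L$, and it determines whether $P\cap E$ is abelian.

\medskip

\textit{Step 1: We may assume that $P\cap E$ is abelian.}

Suppose that it is not. If $b(P)\le p$, then by Lemma \ref{lem:pgroups}(i) exactly one component has nonabelian Sylow $p$-subgroups, and this component is normal in $G$. The normal components are the groups $\Oh pY$, where $Y\trianglelefteq G$, $M<Y\le L$ and $Y/M$ is simple. By Lemmas \ref{lem:table} and \ref{lem:layer}, we can see whether one of them has nonabelian Sylow $p$-subgroups. If none does, then $b(P)>p$.

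So let $K$ be such a component, and put $Q=P\cap K$, $C=\cent GK$ and $S=K/\zent K$. The table gives $C$, $|\zent K|$ and the isomorphism type of $S$. If $b(Q/\zent K)>p$, we are done. Otherwise Proposition \ref{pro:simple}(ii) gives the isomorphism type of $K$, and hence that of $Q$.

By Proposition \ref{pro:central}, the table determines whether $P\cap C\le Z$. It also determines which of the conditions (a), (b), (c) of Theorem \ref{thm:quasisimple} hold. For (b), this follows from Proposition \ref{pro:simple}(iii) and Lemma \ref{lem:table}(i), applied to $G/C$. By Theorem \ref{thm:quasisimple}(i), we may assume that $P\cap C\le Z$ and that one of the three conditions holds.

In case (a) we have $P=QZ$. Then $b(P)=b(Q)$, $P'=Q'$ and $P/Z\cong Q/\zent Q$, and $P$ has an abelian subgroup of index $p$ if and only if $Q$ does. So everything is known.

In cases (b) and (c), $P$ has an abelian subgroup of index $p$ by Theorem \ref{thm:quasisimple}(ii). By Lemma \ref{lem:pgroups}(iv), it suffices to find $|P'|$. Since $P/QZ$ is cyclic, $P'=[Q,P]$. In case (b), $P$ acts on $K$ as a Sylow $p$-subgroup of $\PGL_p^\eps(q)$, so $|[Q,P]|$ depends only on $K$. In case (c) we have $K\cap C=1$, so $P'\cong\ol P'$, where $\ol P=PC/C$. The group $\ol P$ has a nonabelian dihedral subgroup of index $2$, so $|\ol P:\ol P'|\in\{4,8\}$. By \cite[Thm.~A]{NS23}, $X(G/C)$ determines whether this index is $4$.

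\medskip

From now on $Q=P\cap E$ is abelian. Then $L=M\times E$, and we put $D=P\cap L=M\times Q$. By Lemma \ref{lem:abelian layer}, $\cent PD=Q\times\cent PL$. Since $\cent GL\le L$, we obtain
\begin{equation}\label{eq:selfcent}
\cent PD\le D .
\end{equation}

\medskip

\textit{Step 2: If $b(P)\le p$, then $|P:D|\le p$.}

Suppose that $b(P)\le p$ and $|P:D|\ge p^2$. By \eqref{eq:selfcent}, $P$ is nonabelian and $Z\le D$. We claim that one of the following holds:
\begin{enumerate}[(1)]
\item $Q\le Z$, and $P$ centralizes a hyperplane of $M/\Phi(M)$;
\item $M\le Z$ and $|Q:\cent QP|=p$.
\end{enumerate}
If $M$ is abelian, then $\cent PD=D$, so $|D:Z|=p$ by Lemma \ref{lem:pgroups}(ii). The claim follows because $Z=\cent MP\times\cent QP$. If $M$ is nonabelian, then $Q\le Z$ by Lemma \ref{lem:pgroups}(i). Moreover $|D:Z|\ge p^2$, so $|P:Z|\ge p^4$ and $P$ has an abelian subgroup $A$ of index $p$. Then $P=AM$ centralizes $(A\cap M)/\Phi(M)$, and (1) holds.

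Assume (1), and let $C=\cent GE$. By Lemma \ref{lem:abelian layer}, $P=Q\times(P\cap C)$. We have $\fstar C=\oh pC=M$, so $C/M$ acts faithfully on $M/\Phi(M)$ and $\oh p{C/M}=1$. Lemma \ref{lem:transvections} gives $|P:D|=|P\cap C:M|\le p$, a contradiction.

Assume (2). Write $E=S_1\times\dots\times S_t$ with $S_i$ simple, and let $Q_i=Q\cap S_i$. If some $x\in P$ does not normalize $S_i$, then
\[
|Q:\cent Qx|\ge|Q_i|^{p-1}\ge p^2,
\]
where for $p=2$ we use that $|Q_i|\ge4$. This contradicts (2). So $P$ normalizes every $S_i$, and it centralizes all the $Q_i$ but one, say $Q_1$. An element of $P$ that induces an inner automorphism on $S_1$ acts there as an element of $Q_1$. It therefore centralizes $D$, and lies in $D$ by \eqref{eq:selfcent}. Hence $P/D$ embeds in $\Out(S_1)$, and it is cyclic by Proposition \ref{pro:simple}(i). Since $|D:Z|=p$, we have $[D,P]\le Z$ and
\[
[d,x^p]=[d,x]^p=[d^p,x]=1\qquad\text{for all } d\in D,\ x\in P .
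\]
So $P/D$ has exponent $p$, again a contradiction.

\medskip

As $|P:D|=|G:L|_p$ is known, we may assume that $|P:D|\le p$. We apply Theorem \ref{thm:B} to $G/E$ and its normal $p$-subgroup $L/E\cong M$. This gives the character degrees of $M$ and of $P/Q$, with multiplicities. In particular, we know whether $M$ is abelian.

\medskip

\textit{Step 3: If $M$ is abelian, then we are done.}

Here $D$ is abelian of index at most $p$, so $P$ has both properties. If $P=D$, then $P'=1$ and $Z=P$. Otherwise $P$ is nonabelian by \eqref{eq:selfcent}. Choose from the table a $p$-element $x\in G-L$. After conjugating $x$, we have $x\in P-D$ and $\cent Px\in\Syl_p(\cent Gx)$. By Lemma \ref{lem:pgroups}(iv),
\[
|Z|=|\cent Gx|_p/p\qquad\text{and}\qquad|P'|=|x^G|_p .
\]

\medskip

\textit{Final step.}

Suppose that $M$ is nonabelian. If $Q\not\le Z$, then $b(P)>p$ by Lemma \ref{lem:pgroups}(i). The table detects this by Lemma \ref{lem:abelian layer}, so we may assume that $Q\le Z$. Then $P\cong Q\times P/Q$ by the same lemma. Hence we know the character degrees of $P$ with multiplicities, and so we know $b(P)$ and $|P'|$.

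Assume that $b(P)=p$. We claim that $P$ has an abelian subgroup of index $p$ if and only if $|x^G|_p=p$ for some $p$-element $x\in G$. If there is such an $x$, then $P$ has a class of size $p$, and Lemma \ref{lem:pgroups}(iii) applies. Conversely, let $A$ be abelian of index $p$. Since $|M:A\cap M|=p$ and $|M:\zent M|\ge p^2$, there is $x\in(A\cap M)-\zent M$. Then $|x^G|_p\le p$. Every Sylow $p$-subgroup of $G$ contains $M$, so none of them centralizes $x$, and $|x^G|_p=p$ as claimed.

Finally, by Lemma \ref{lem:pgroups}, $|P:Z|=p|P'|$ if $P$ has an abelian subgroup of index $p$, and $|P:Z|=p^3$ if it does not.
\end{proof}

\section{Simple groups}\label{sec:simples}

It remains to prove the two results below. We write $\PSL_n^\eps(q)$ for $\PSL_n(q)$ if $\eps=1$ and for $\PSU_n(q)$ if $\eps=-1$, and similarly for related groups. We take $\eps=1$ when $n=2$, and we always write $q=\ell^f$ with $\ell$ prime.

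\begin{thm}\label{thm:quasisimple}
Let $K\trianglelefteq G$ be quasisimple with $\zent K$ a $p$-group. Let $P\in\Syl_p(G)$, and assume that $Q=P\cap K$ is nonabelian. Put $C=\cent GK$ and $S=K/\zent K$, so that $S\le G/C\le\Aut(S)$. Consider the following conditions.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $|G:KC|_p=1$.
\item $|G:KC|_p=p$, $S=\PSL_p^\eps(q)$ with $p\mid q-\eps$, and $\PGL_p^\eps(q)\le G/C$.
\item $|G:KC|_p=p=2$, and $K$ is $\AAA_7$ or $\PSL_2(q)$ with $q$ odd.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item If $b(P)=p$, then $P\cap C\le\zent P$ and one of {\upshape(a)}, {\upshape(b)}, {\upshape(c)} holds.
\item If $P\cap C\le\zent P$ and {\upshape(b)} or {\upshape(c)} holds, then $P$ has an abelian subgroup of index $p$.
\end{enumerate}
\end{thm}

\begin{pro}\label{pro:simple}
Let $S$ be a nonabelian simple group of order divisible by $p$, and let $R\in\Syl_p(S)$.
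\begin{enumerate}
\item If $R$ is abelian, then $\Out(S)$ has cyclic Sylow $p$-subgroups.
\item If $b(R)\le p$, then a perfect central extension of $S$ by a $p$-group is determined up to isomorphism by its order.
\item Let $S=\PSL_p^\eps(q)$ with $p\mid q-\eps$, and let $S\le H\le\Aut(S)$ with $|H:S|_p=p$. If $p\nmid f$, then $\PGL_p^\eps(q)\le H$. If $p\mid f$, then there is a prime $r\neq p$, depending only on $S$, such that $\PGL_p^\eps(q)\le H$ if and only if $H$ has an element of order divisible by $pr$.
\end{enumerate}
\end{pro}

Part (iii) separates diagonal automorphisms from the others. It complements \cite[Lem.~5.1]{NS23}, where unipotent elements are used to single out field automorphisms.

\subsection{Preliminaries on groups of Lie type}\label{sub:lie}

Let $S$ be simple of Lie type. By \cite[Thms.~2.5.1, 2.5.12]{GLS98}, we have $\Aut(S)=\Inndiag(S)\rtimes\Phi_S\Gamma_S$, where $\Phi_S\Gamma_S$ is generated by the standard field and graph automorphisms. An odd prime $p$ divides $|\Outdiag(S)|$ only if $S=\PSL_n^\eps(q)$ with $p\mid\gcd(n,q-\eps)$, or $S=E_6^\eps(q)$ with $p=3\mid q-\eps$. For Schur multipliers we refer to \cite[Sec.~6.1]{GLS98}.

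Now let $S=\PSL_p^\eps(q)$, where $p\mid q-\eps$ and $p\mid f$. Write $q=q_0^p$ and $(q-\eps)_p=p^a$, so that $a\ge2$. In the unitary case we use an orthonormal basis. A Sylow $p$-subgroup of $\Aut(S)$ is
\begin{equation}\label{eq:sylow}
T\rtimes(\langle w\rangle\times\langle\varphi\rangle).
\end{equation}
Here $T\cong(C_{p^a})^{p-1}$ is the image in $\PGL_p^\eps(q)$ of the group of diagonal $p$-elements, $w\in S$ permutes the coordinates cyclically, and $\langle\varphi\rangle\in\Syl_p(\Phi_S)$. The group $T_0=T\cap S$ has index $p$ in $T$, and $T_0\langle w\rangle\in\Syl_p(S)$. A direct computation gives $|\cent Tw|=p$.

If $p$ is odd, then $T_0$ has exponent $p^a$ and contains $\Omega_1(T)$, which has order $p^{p-1}>p$. Therefore
\begin{equation}\label{eq:y}
\text{there is $y\in T_0$ of order $p$ with $[y,w]\ne1$.}
\end{equation}

\begin{lem}\label{lem:diag}
Let $p$ be odd and let $S$ be simple of Lie type with $p\mid|\Outdiag(S)|$. If $b(R)\le p$ for $R\in\Syl_p(S)$, then $S=\PSL_p^\eps(q)$.
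\end{lem}

\begin{proof}
Since $p\mid q-\eps$, the group $\SL_p^\eps(q)$ has nonabelian Sylow $p$-subgroups. If $n\ge2p$, then block diagonal matrices give two commuting copies of $\SL_p^\eps(q)$ in $\PSL_n^\eps(q)$. This is excluded by Lemma \ref{lem:pgroups}(i). So is $E_6^\eps(q)$, because it has a section $\PSL_6^\eps(q)$.
\end{proof}

We also need a list for $p=2$. For Sylow subgroups with an abelian subgroup of index $2$, the corresponding statement for fusion systems is in \cite{AOV13}.

\begin{lem}\label{lem:list}
Let $S$ be nonabelian simple and $R\in\Syl_2(S)$. If $b(R)\le2$, then either $R$ is abelian, or $S$ is one of $\AAA_7$, $M_{11}$, $\Sz(8)$, $\PSL_2(q)$ or $\PSL_3^\eps(q)$, with $q$ odd.
\end{lem}

\begin{proof}
An extraspecial group of order $32$ has a character of degree $4$, so it is not a section of $S$. This excludes $\AAA_n$ for $n\ge8$. It also excludes $\PSp_4(q)$ and $G_2(q)$ for odd $q$, as these contain $\SL_2(q)\circ\SL_2(q)$. Every simple group of Lie type in odd characteristic involves one of these two groups, except for $\PSL_2(q)$, $\PSL_3^\eps(q)$ and ${}^2G_2(q)$. The last has abelian Sylow $2$-subgroups.

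By \cite{Atlas}, the Tits group and each sporadic group other than $M_{11}$ and $J_1$ has $2$-elements $x$ and $y$ with $2<|x^S|_2<|y^S|_2$. These groups are excluded by Lemma \ref{lem:central element}(ii), and hence so is ${}^2F_4(q)$. The group $J_1$ has abelian Sylow $2$-subgroups.

Let $S$ be one of the remaining groups of Lie type in characteristic $2$, with $R$ nonabelian. If $S=\Sz(q)$, then $|R:\zent R|=q$ and the noncentral classes of $R$ have size $q/2$, so $q=8$ by Lemma \ref{lem:pgroups}. Otherwise, if $q\ge4$, then $R$ has a section isomorphic to a Sylow $2$-subgroup of $\SL_3(q)$ or $\SU_3(q)$. (For $\PSp_4(q)$, factor out a central root subgroup.) Then $b(R)\ge q$, which is not the case.

Finally, let $q=2$. The groups $\PSL_3(2)\cong\PSL_2(7)$, $\PSp_4(2)'\cong\PSL_2(9)$ and $G_2(2)'\cong\PSU_3(3)$ are on the list. The group ${}^3D_4(2)$ has an extraspecial subgroup of order $2^9$. All the others involve $\PSL_4(2)\cong\AAA_8$ or $\PSU_4(2)\cong\PSp_4(3)$.
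\end{proof}

\subsection{Proof of Proposition \ref{pro:simple}}

(i) For $p=2$, this is clear from the list in the proof of Theorem \ref{thm:Gross}. Let $p$ be odd, and suppose that $\Out(S)$ has noncyclic Sylow $p$-subgroups. Then $S$ is of Lie type, and either $p=3$ and $S=D_4(q)$, or $p$ divides both $f$ and $|\Outdiag(S)|$. In the first case $S$ contains $G_2(\ell)$, which has nonabelian Sylow $3$-subgroups. In the second, $R$ is nonabelian by Lemma \ref{lem:diag} and \eqref{eq:y}.

(ii) This is clear if the Schur multiplier of $S$ has a cyclic Sylow $p$-subgroup. For odd $p$ the only other case is $S=\PSU_4(3)$ with $p=3$. There $R$ has an extraspecial subgroup of order $3^5$, so $b(R)>3$. For $p=2$, Lemma \ref{lem:list} and the list in the proof of Theorem \ref{thm:Gross} leave only $\Sz(8)$. Its multiplier is a four-group whose involutions are permuted transitively by $\Out(S)$, so the assertion holds.

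(iii) Let $\tilde S=\PGL_p^\eps(q)$. If $p\nmid f$, then $\tilde S/S$ is the unique Sylow $p$-subgroup of $\Out(S)$, and $\tilde S\le H$.

Suppose that $p\mid f$. Let $m=fp$ if $\eps=1$ and $m=2fp$ if $\eps=-1$. As $p^2\mid m$, Zsigmondy's theorem \cite{Zsi92} gives a prime $r$ modulo which $\ell$ has order $m$. Then $r$ divides $(q^p-\eps)/(q-\eps)$, but it does not divide $q-\eps$ or $|\PGL_p^\eps(q_0)|$. Since $r>m$, it does not divide $|\Out(S)|$ either.

An element $s\in S$ of order $r$ lifts to an element of order $r$ that is irreducible on the natural module. Hence $\cent{\tilde S}s$ is the image of a cyclic torus of order $q^p-\eps$, on which the determinant takes all $q-\eps$ values. So $\cent{\tilde S}s$ has order $(q^p-\eps)/(q-\eps)$ and is not contained in $S$. The $p$-part of its order is $p$; for $p=2$ this holds because $q$ is a square. Thus $\tilde S$ has an element of order $pr$, while $\cent Ss$ is a $p'$-group.

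Conversely, suppose that $H$ contains commuting elements $x$ of order $p$ and $s$ of order $r$. Then $s\in S$, and so $x\notin S$. If $x\notin\tilde S$, then $x$ is conjugate to a standard field automorphism by \cite[Prop.~4.9.1]{GLS98}. In that case $s\in\cent{\tilde S}x\cong\PGL_p^\eps(q_0)$, which is impossible. Hence $\tilde S=S\langle x\rangle\le H$. \qed

\subsection{Proof of Theorem \ref{thm:quasisimple}}

We keep the notation of the theorem and write $\ol P=PC/C\le\Aut(S)$. If $b(P)=p$, then $P\cap C\le\cent PQ=\zent P$ by Lemma \ref{lem:pgroups}(i). So for part (i) we may assume that $b(P)=p$ and $\ol P\not\le S$, and we must prove (b) or (c).

\begin{lem}\label{lem:odd}
Theorem \ref{thm:quasisimple}{\upshape(i)} holds when $p$ is odd.
\end{lem}

\begin{proof}
Since $p$ divides $|\Out(S)|$, the group $S$ is of Lie type.

Suppose first that $p\nmid|\Outdiag(S)|$. The groups of Lie type whose exceptional multiplier has order divisible by an odd prime are $\PSL_2(9)$, $\PSU_4(3)$, $\Omega_7(3)$ and $G_2(3)$, and their outer automorphism groups are $2$-groups. So $\zent K=1$, and $S$ has nonabelian Sylow $p$-subgroups. After conjugating in $\Aut(S)$, we may assume that $S\ol P$ contains an element $\alpha\in\Phi_S\Gamma_S$ of order $p$.

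We claim that $\cent S\alpha$ has nonabelian Sylow $p$-subgroups. If $p=3$ and $S$ is $D_4(q)$ or ${}^3D_4(q)$, this holds because $\alpha$ centralizes $G_2(\ell)$. In all other cases $\alpha$ is a field automorphism and $q=q_0^p$. Then $\cent S\alpha$ contains a group $S_0$ of the same Lie type as $S$, defined over $\mathbb F_{q_0}$ \cite[Prop.~4.9.1]{GLS98}. If $p=\ell$, this type is not $A_1$, so $S_0$ has nonabelian Sylow $p$-subgroups. If $p\ne\ell$, then whether the Sylow $p$-subgroups are abelian depends only on the type and on the order of the field size modulo $p$, by \cite[Thm.~4.10.2]{GLS98}. (Among the Suzuki and Ree groups, they are nonabelian only for ${}^2F_4$ with $p=3$.) Since $q\equiv q_0\pmod p$, the claim follows.

By Lemma \ref{lem:central element}(i), applied to $S\ol P$, the automorphism $\alpha$ centralizes a Sylow $p$-subgroup of $S$. This contradicts Theorem \ref{thm:Gross}.

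Therefore $p$ divides $|\Outdiag(S)|$, and $S=\PSL_p^\eps(q)$ by Lemma \ref{lem:diag}. If $\ol P\le\PGL_p^\eps(q)$, then (b) holds. Otherwise $p\mid f$, and we may assume that $\ol P$ lies in the group \eqref{eq:sylow}. Then $\ol P$ contains $T_0\langle w\rangle$. It also contains an element $x=t\varphi_1$, where $t\in T$ and $\varphi_1$ is the field automorphism of order $p$ that raises matrix entries to the power $q_0^2$. Since $(q_0^2-1)_p=p^{a-1}$, the element $x$ centralizes $\Omega_1(T)$ but not $T_0$. So the element $y$ of \eqref{eq:y} is not central in $\ol P$, and its centralizer contains the nonabelian group $T_0\langle x\rangle$. This contradicts Lemma \ref{lem:pgroups}(i).
\end{proof}

\begin{lem}\label{lem:even}
Theorem \ref{thm:quasisimple}{\upshape(i)} holds when $p=2$.
\end{lem}

\begin{proof}
The groups $J_1$, ${}^2G_2(q)$, $M_{11}$ and $\Sz(8)$ have outer automorphism groups of odd order. For $f\ge3$, the group $\PSL_2(2^f)$ has abelian Sylow $2$-subgroups and trivial multiplier. So by Lemma \ref{lem:list}, $S$ is $\PSL_3^\eps(q)$ or $\PSL_2(q)$ with $q$ odd, or $\AAA_7$.

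Let $S=\PSL_3^\eps(q)$. As $|\Outdiag(S)|$ is odd, we may assume that $S\ol P$ contains an involution $\alpha\in\Phi_S\Gamma_S$. Up to odd index, $\cent S\alpha$ is $\PGL_2(q)$, or else $\eps=1$ and it is $\PSL_3(q^{1/2})$ or $\PSU_3(q^{1/2})$; see \cite[Props.~4.9.1, 4.9.2]{GLS98}. In each case its Sylow $2$-subgroups are nonabelian and have order less than $|S|_2=(q^2-1)_2(q-\eps)_2$. This contradicts Lemma \ref{lem:central element}(i).

Let $S=\PSL_2(q)$. If $\ol P\le\PGL_2(q)$, then (b) holds. Otherwise $f$ is even, and we may assume that $\ol P$ lies in the group \eqref{eq:sylow}. Suppose that the image of $\ol P$ in $\langle\varphi\rangle$ has order at least $2^j$, where $j\ge1$. Write $q=q_j^{2^j}$. Then $(q_j^2-1)_2=2^{a-j+1}\ge8$, so one of $k=\pm q_j$ satisfies $(k-1)_2=2^{a-j}$. Now $w\in\ol P$ inverts the diagonal subgroups of $\SL_2(q)$ and $\PGL_2(q)$, and $T$ centralizes them. Hence there is $x_j\in P-KC$ that acts on both diagonal subgroups as
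\begin{equation}\label{eq:power}
y\mapsto y^k,\qquad\text{where }(k-1)_2=2^{a-j}\ge4 .
\end{equation}
It follows that neither $Q$ nor $\ol P$ contains a cyclic group $Y$ of diagonal elements with $|Y|=2^{a-j+1}$. Indeed, an element of order $4$ in $Y$ would be inverted by $w$ and centralized by the nonabelian group $Y\langle x_j\rangle$, against Lemma \ref{lem:pgroups}(i).

We use this three times. The diagonal subgroup of $\SL_2(q)$ has a cyclic subgroup of order $2^a$, so the case $j=1$ shows that $K$ is simple. The case $j=1$ also shows that $T\not\le\ol P$, so $\ol P\cap\PGL_2(q)\le S$. Since $|T_0|=2^{a-1}$, the case $j=2$ cannot occur. Hence $|\ol P:\ol P\cap S|=2$, and (c) holds.

Finally let $S=\AAA_7$, so that $G/C=\SSS_7$. If $K$ is simple, then (c) holds. Otherwise $K=2.\AAA_7$. Then the preimage of $\SSS_6$ in $G$ has a normal subgroup $\SL_2(9)$, on which it induces a field automorphism. We have just seen that this is impossible.
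\end{proof}

\begin{lem}\label{lem:converse}
Theorem \ref{thm:quasisimple}{\upshape(ii)} holds.
\end{lem}

\begin{proof}
The subgroup $P\cap KC=Q(P\cap C)$ has index $p$ in $P$. It suffices to find an abelian subgroup $A_0$ of index at most $p$ in $Q$ and an element $x\in P-KC$ centralizing it. Then $\langle x\rangle A_0(P\cap C)$ is abelian of index $p$ in $P$.

In case (b), $K$ is $\SL_p^\eps(q)$ or $\PSL_p^\eps(q)$. Choose $\tilde P\in\Syl_p(\GL_p^\eps(q))$ with image $\ol P$. It has an abelian subgroup $B$ of index $p$ whose image is not contained in $S$. Up to conjugacy, $B$ is the group of diagonal $p$-elements, unless $p=2$ and $q\equiv3\pmod4$, when it is the Sylow $2$-subgroup of a Singer cycle. Let $A_0$ be the image of $B\cap\SL_p^\eps(q)$ in $K$, and let $x\in P-KC$ act on $K$ as an element of $B$.

Now suppose that (c) holds and (b) does not. If $K=\PSL_2(q)$, then $f$ is even, and we take $A_0=T_0$ and $x=x_1$ as in \eqref{eq:power}; the construction of $x_1$ did not use any hypothesis on $b(P)$. If $K=\AAA_7$, then the centre of $\ol P\in\Syl_2(\SSS_7)$ contains a transposition. We take for $x$ a preimage of it, and for $A_0$ any subgroup of order $4$ in $Q$.
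\end{proof}

Lemmas \ref{lem:odd}, \ref{lem:even} and \ref{lem:converse} prove Theorem \ref{thm:quasisimple}, and with it Theorem \ref{thm:A}.

\subsection{Related examples}

We close with examples showing why two simpler tests fail, and why the last part of Theorem \ref{thm:A} stops at degrees.

\begin{rem}\label{rem:heights}
The largest height in the principal block does not measure $b(P)$. For $q\equiv1\pmod4$, the Sylow $2$-subgroups of $\SL_2(q)$ are generalized quaternion, so $b(P)=2$. Yet the principal $2$-block contains characters of degree $(q-1)/2$, and their heights are unbounded as $q$ varies.
\end{rem}

\begin{rem}
The class size test in the final step of Section \ref{sec:reduction} needs $M$ to be nonabelian. Let $p$ be odd, let $M=\mathbb F_{p^p}$, and let $G=M\rtimes(\mathbb F_{p^p}^\times\rtimes C_p)$ be the affine semilinear group. Then $M$ is abelian of index $p$ in $P\cong C_p\wr C_p$, but $|x^G|_p\in\{1,p^{p-1}\}$ for every $p$-element $x\in G$.
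\end{rem}

\begin{rem}
In Theorem \ref{thm:A}, the character degrees of $P$ cannot be replaced by its character table. Moret\'o and Sambale \cite[Sec.~1]{MS23} give two groups $(C_9\times C_9)\rtimes\SL_2(3)$ with the same character table whose Sylow $3$-subgroups have different character tables. These Sylow subgroups have an abelian subgroup of index $3$.
\end{rem}

\end{document}
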